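# Zeta determinants of regular singular differential operators of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesch expressed the zeta determinant of a regular singular Sturm–Liouville operator as a Wronskian times an explicit constant. We prove such a formula for operators of every order, with complex coefficients and two singular endpoints, and for a class of systems. The indicial roots may be complex, multiple or resonant. The coefficients need only approach those of an Euler operator in mean, at no prescribed rate. In this class we also give a necessary and sufficient condition for the determinant to exist.

## 1. Known results and what is new

Let $L=-d^2/dx^2+q$ on $(0,1)$, where $q$ has inverse-square singularities with coefficients $\nu_0^2-\frac14$ and $\nu_1^2-\frac14$ at the endpoints. Lesch [L] proved

$$\det{}_\zeta L=\frac{\pi\,W(\psi,\varphi)}{2^{\nu_0+\nu_1}\Gamma(1+\nu_0)\Gamma(1+\nu_1)}.\tag{1}$$

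Here $\varphi\sim x^{1/2+\nu_0}$ and $\psi\sim(1-x)^{1/2+\nu_1}$ solve the homogeneous equation and satisfy the left and right boundary condition respectively. He assumed that $x^2q$ is real and smooth in $x^{1/N}$ (and likewise at $1$), and he imposed the Friedrichs condition at singular ends.

The strongest extension of (1) that I know is due to Lesch and Vertman [LV]. They allow $q=(\nu^2-\frac14)x^{-2}+V/x$ with $\nu\ge0$, $V\in L^2_{\rm loc}$ and $(1+|\log x|)V\in L^1$, the weight being squared if $\nu=0$. They admit non-Friedrichs conditions when $\nu>0$ and $V$ is of "determinant class", for example real. They leave such conditions open for $\nu=0$.

The other relevant results are these.

* Kirsten, Loya and Park [KLP1, KLP2] treat general self-adjoint conditions for exact inverse-square potentials, including matrix ones.
* Fucci, Piorkowski and Stanfill [FPS1, FPS2] give integral representations of zeta functions for very general second-order operators. Continuation to $s=0$ requires the asymptotics of a characteristic function as input.
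* In higher order, determinant formulas are known for nonsingular coefficients [BFK, LT, FL]. Yurko [Y] proved expansion theorems and studied inverse problems for higher-order operators with a regular singularity.

To my knowledge, the following results of this paper are new.

1. An explicit formula for singular operators of every order $m\ge3$ (Theorem 1).
2. An exact criterion for the existence of the determinant, with a formula valid whenever it exists. Already for $m=2$ this removes the integrability, determinant-class and $\nu\ge0$ assumptions of [LV]. It also settles the case left open there (§8.4).
3. The formula for systems, including matrix Sturm–Liouville operators with noncommuting perturbations (Theorem 2).

Theorem 1 contains the main theorems of [L] and [LV]. Coupled boundary conditions are not treated, and the operator is taken in normal form, without a derivative of order $m-1$.

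Riccati reduction and the use of characteristic functions to study zeta functions are classical methods; for the latter see [KLP1, FPS1]. The exterior-power calculation in §5 is related to the proof of the Gamma conjectures for Grassmannians [GGI, CV], where similar Gamma products occur. No result of those papers is used.

## 2. The theorem

Fix integers $m\ge2$ and $1\le n<m$, and put $n'=m-n$. Let

$$\ell=(-1)^n\Big(\partial_x^m+\sum_{k=0}^{m-2}p_k(x)\partial_x^k\Big),\qquad p_k\in L^1_{\rm loc}((0,1);\mathbb C).$$

Let $\varphi=(\varphi_1,\dots,\varphi_n)$ and $\psi=(\psi_1,\dots,\psi_{n'})$ be solutions of $\ell u=0$. They will specify the boundary conditions at $0$ and $1$. We write $W$ for Wronskians and $\theta=x\partial_x$.

We state the hypotheses at $0$. The reflection $x\mapsto1-x$ turns $\ell$ into an expression of the same form with $n$ and $n'$ interchanged. We impose the same hypotheses on that expression and the reflected $\psi$. Subscripts $0,1$ distinguish the two ends.

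**(H1)** There are constants $c_k$ such that $\int_{x/2}^x|t^{m-k}p_k(t)-c_k|\,dt/t\to0$ as $x\to0$.

The indicial polynomial is $P(\mu)=[\mu]_m+\sum_k c_k[\mu]_k$, where $[\mu]_k=\mu(\mu-1)\cdots(\mu-k+1)$. Its roots sum to $m(m-1)/2$. Form the matrices $X=(\theta^k\varphi_i)_{0\le k<n}$ and $\hat X=(\theta^k\varphi_i)_{n\le k<m}$, with row index $k$.

**(H2)** $X(x)$ is invertible for small $x$, and $K(x)=\hat XX^{-1}$ has a limit $K_*$ as $x\to0$.

Let $(a_0,\dots,a_{n-1})$ be the first row of $K_*$. We show in §3 that $P_+(\mu)=\mu^n-\sum a_k\mu^k$ divides $P$. Let $\alpha_1,\dots,\alpha_n$ be the roots of $P_+$, and $\beta_1,\dots,\beta_{n'}$ those of $P/P_+$.

**(H3)** The numbers $\nu_{ij}=(\alpha_i-\beta_j)/m$ satisfy $\operatorname{Re}\nu_{ij}>-1$.

For $m=2$, (H2) and (H3) just say that $x\varphi'/\varphi\to\frac12+\nu$ with $\operatorname{Re}\nu>-1$. Section 8 verifies them in the standard situations. Put

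$$\nu=\sum_{i,j}\nu_{ij}=\sum_i\alpha_i-\frac{n(m-1)}2,\qquad G=\prod_{i,j}m^{\nu_{ij}}\,\Gamma(1+\nu_{ij}).\tag{2}$$

**The operator.** By (H3) we can choose a real $\gamma$ with $\max\operatorname{Re}\beta_j-m<\gamma<\min\operatorname{Re}\alpha_i$. Let

$$H=L^2\big((0,1),\,x^{-2\gamma_0-1}(1-x)^{-2\gamma_1-1}dx\big).$$

The spectrum will not depend on this choice. For $m=2$ and at regular endpoints we may take $\gamma=-\frac12$, which gives no weight. Define

$$Bu=(\theta^ku)_{n\le k<m}-K(x)\,(\theta^ku)_{0\le k<n}.$$

The *boundary condition at $0$* is that the components of $x^{-m}Bu$ belong to $H$ near $0$. Let $L$ be $\ell$ acting on those $u\in H$ for which $u^{(m-1)}$ is locally absolutely continuous, $\ell u\in H$, and both boundary conditions hold. This reproduces the usual separated conditions (§8).

Let $\zeta_L(s)=\sum\lambda^{-s}$, summed over the nonzero eigenvalues with algebraic multiplicity, with $-\pi<\arg\lambda\le\pi$. As in [LV], for invertible $L$ we put $\det_\zeta L=\exp(-\zeta_L'(0))$ if the continuation of $\zeta_L$ has a finite right derivative at $0$. For noninvertible $L$ we put $\det_\zeta L=0$.

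**Normalization.** For $x\le x_0$, with $x_0$ small, put

$$S_0(x)=x^{-\nu_0-nn'/2}\,W(\varphi)(x),\qquad S_1(x)=x^{-\nu_1-nn'/2}\,W(\psi)(1-x).$$

Call $\varphi,\psi$ *normalized* if $S_0,S_1\to1$ as $x\to0$. In general these limits do not exist. We therefore take a continuous logarithm $h=\log(S_0S_1)$ and use its Abel mean

$$\mathcal A(w)=w\int_0^{x_0}x^{w-1}h(x)\,dx .$$

Finally, put

$$\boxed{\ \Delta=\Big(\frac{2\pi}{m}\Big)^{nn'}\frac{W(\psi_1,\dots,\psi_{n'},\varphi_1,\dots,\varphi_n)}{G_0\,G_1}.\ }$$

**Theorem 1.** *Assume* (H1)–(H3) *at both ends. Then $L$ has compact resolvent, and $\zeta_L(s)$ converges for $\operatorname{Re}s>1/m$. The operator $L$ is invertible if and only if $\Delta\neq0$. In that case the following hold.*

*(a) $\zeta_L$ continues meromorphically to $\operatorname{Re}s>0$. For a suitable value of $\log\Delta$,*

$$\zeta_L(s)=-\frac{\nu_0+\nu_1}{m}+s\big(\mathcal A(ms)-\log\Delta\big)+o(s),\qquad s\downarrow0.$$

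*(b) $\det_\zeta L$ exists if and only if $\mathcal A(w)$ has a finite limit as $w\downarrow0$, and then $\det_\zeta L=\Delta\,e^{-\mathcal A(0+)}$. In particular,*

$$\det{}_\zeta L=\Delta\quad\text{for normalized }\varphi,\psi.$$

*(c) If the convergence in* (H1) *and* (H2) *has rate $O(x^\delta)$ at both ends, for some $\delta>0$, then $\varphi,\psi$ can be normalized by rescaling, and $\zeta_L$ continues holomorphically across $s=0$.*

For $m=2$, $\Delta$ is the right side of (1).

## 3. The characteristic function

We work at $0$ and drop the subscript. We decrease $x_0\le\frac12$ when necessary, and $\lesssim$ means inequality up to a constant factor. Set

$$\varepsilon(x)=\sup_{t\le\min(x,1/2)}\sum_k\int_{t/2}^t|s^{m-k}p_k(s)-c_k|\frac{ds}s+\sup_{t\le\min(x,x_0)}|K(t)-K_*|.$$

This function is bounded and nondecreasing, and $\varepsilon(0+)=0$.

### 3.1 Triangular form

With $Y=(\theta^ku)_{0\le k<m}$, the equation $(\ell+z)u=f$ reads

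$$\theta Y=(C+R(x))Y+(-1)^nx^m(f-zu)\mathbf e.$$

Here $C$ is the companion matrix of $P$, and $\mathbf e$ always denotes the last unit vector. Only the last row of $R$ is nonzero, and $\int_{x/2}^x|R|\,dt/t\lesssim\varepsilon(x)$. Split matrices into blocks according to $\mathbb C^n\oplus\mathbb C^{n'}$. Since $\ell\varphi=0$,

$$\theta K=C_{21}+R_{21}+(C_{22}+R_{22})K-K(C_{11}+C_{12}K).\tag{3}$$

Integrate (3) over $[x/2,x]$ against $dt/t$ and let $x\to0$. The result says that the graph of $K_*$ is $C$-invariant. Hence $C$ is similar to a block triangular matrix with diagonal blocks

$$C_+=C_{11}+C_{12}K_*,\qquad C_-=C_{22}-K_*C_{12}.$$

The first is the companion matrix of $P_+$. So $P_+$ divides $P$, and $C_+,C_-$ have eigenvalues $\alpha_i,\beta_j$ respectively.

Put $y=(\theta^ku)_{0\le k<n}$ and $b=Bu$. Define the constant matrix $E$ by $Ey=(-1)^{n-1}u\,\mathbf e$. By (3), the equation becomes

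$$\theta y=A_+y+C_{12}b,\qquad \theta b=A_-b+zx^mEy+(-1)^nx^mf\mathbf e,\tag{4}$$

where $A_+=C_{11}+C_{12}K$ and $A_-=C_{22}+R_{22}-KC_{12}$. These satisfy $\int_{x/2}^x|A_\pm-C_\pm|\,dt/t\lesssim\varepsilon(x)$.

Since $\det X=x^{n(n-1)/2}W(\varphi)$, (2) and Liouville's formula give

$$S=x^{-\sum\alpha_i}\det X,\qquad\theta\log S=\operatorname{tr}(A_+-C_+)=O(\varepsilon(x)).\tag{5}$$

In particular $h(x)=o(|\log x|)$. So $\mathcal A$ is holomorphic for $\operatorname{Re}w>0$, and $\mathcal A(w)=o(1/w)$ as $w\downarrow0$.

Choose $d\in(0,1)$ with $\max\operatorname{Re}\beta_j-m+2d<\gamma<\min\operatorname{Re}\alpha_i-2d$. Let $U_\pm(x,t)$ be the propagator from $t$ to $x$ of $\theta v=A_\pm v$. Then

$$|U_+(t,x)|\lesssim(t/x)^{\gamma+d},\qquad|U_-(x,t)|\lesssim(x/t)^{\gamma+m-d}\qquad(t\le x\le x_0).\tag{6}$$

Indeed, for the constant matrices $C_\pm$ these bounds hold with $2d$ in place of $d$. By Gronwall's inequality the perturbation costs a factor $\lesssim(x/t)^{O(\varepsilon(x_0))}$.

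By the *model* we mean the expression $(-1)^nx^{-m}P(\theta)$ on $(0,\infty)$, together with a basis of $\ker P_+(\theta)$ for which $S\equiv1$. For the model, $R=0$ and $K\equiv K_*$. The rows of $K_*$ are the coefficients of the remainders of $\mu^n,\dots,\mu^{m-1}$ modulo $P_+$, so they are polynomials in $\alpha$. A star marks model quantities.

### 3.2 Dependence on $z$

**Lemma 1.** *There is $\xi_0\in(0,1]$ such that, for $x\le x_0$ and $|z|x^m\le\xi_0^m$, the equation*

$$\theta M=A_-M-MA_+-MC_{12}M+zx^mE$$

*has a solution $M(x,z)$, holomorphic in $z$, with*

$$|M|\lesssim|z|x^m,\qquad|M-M_*|\lesssim\varepsilon(x)|z|x^m.$$

*For the model the restriction $x\le x_0$ is unnecessary, and $M_*(x,\rho^m)=M_*(\rho x,1)$ for $\rho>0$.*

*Proof.* Let

$$\mathcal TZ(x)=\int_0^xU_-(x,t)Z(t)U_+(t,x)\frac{dt}t.$$

By (6) the kernel is $O((x/t)^{m-2d})$. Summing over dyadic intervals gives

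$$x^{-m}|\mathcal TZ(x)|\lesssim\sup_{t\le x}\,t^{-m}\int_{t/2}^t|Z|\frac{ds}s.\tag{7}$$

Take $c$ large and then $\xi_0$ small. By (7), the map $M\mapsto\mathcal T(zt^mE-MC_{12}M)$ is a contraction of the ball $\sup_{t\le x}t^{-m}|M(t)|\le c|z|$. Its fixed point is the required solution. The iterates of $0$ are holomorphic in $z$, so $M$ is too. The scaling law follows from uniqueness.

The matrix $M_*$ solves the differential equation for $M$ with the additional term

$$Z_0=(C_--A_-)M_*-M_*(C_+-A_+).$$

Since $U_-(x,t)M_*(t)U_+(t,x)=O(t^{2d})$ as $t\to0$, it follows that $M_*=\mathcal T(zt^mE-M_*C_{12}M_*+Z_0)$. By (7), $|\mathcal TZ_0|\lesssim\varepsilon(x)|z|x^m$. The contraction property now gives the second estimate. ∎

Fix $z$, and let $x_1$ lie in the range of Lemma 1. With $b_z=b-My$, system (4) becomes

$$\theta y=(A_++C_{12}M)y+C_{12}b_z,\qquad\theta b_z=(A_--MC_{12})b_z+(-1)^nx^mf\mathbf e.\tag{8}$$

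Since $M=O(x^m)$, the propagators $U^z_\pm$ of the diagonal blocks still satisfy (6) on $(0,x_1]$. Let $\mathcal E(z)$ be the $n$-dimensional space of solutions of $(\ell+z)u=0$ with $b_z=0$.

**Lemma 2.** *Let $f\in H$. A solution of $(\ell+z)u=f$ satisfies the boundary condition at $0$ if and only if*

$$b_z(x)=(-1)^n\int_0^xU_-^z(x,t)\,t^mf(t)\mathbf e\,\frac{dt}t.\tag{9}$$

*These solutions form an affine space over $\mathcal E(z)$, and they satisfy $|y(x)|\lesssim x^{\gamma+d}(|y(x_1)|+\|f\|)$.*

*Proof.* Here membership in $H$ is understood near $0$. By (4) and (6),

$$|y(x)|\lesssim x^{\gamma+d}\Big(|y(x_1)|+\int_x^{x_1}t^{-\gamma-d}|b(t)|\frac{dt}t\Big).$$

By (8), the same holds with $b_z$ in place of $b$. If either $x^{-m}b$ or $x^{-m}b_z$ lies in $H$, Cauchy–Schwarz gives $y=O(x^{\gamma+d})$, and hence $x^{-m}My\in H$. So the boundary condition is equivalent to $x^{-m}b_z\in H$.

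The function (9) satisfies

$$x^{-m-\gamma}|b_z(x)|\lesssim\int_0^x(t/x)^d\,t^{-\gamma}|f(t)|\frac{dt}t.$$

Young's inequality on $(\mathbb R_+,dt/t)$ gives $\|x^{-m}b_z\|\lesssim\|f\|$. Any other solution of the second equation in (8) differs from (9) by a nonzero homogeneous solution. By (6) the latter has size $\gtrsim x^{\gamma+m-d}$, so it does not lie in $x^mH$. ∎

By Liouville's formula, $\mathcal E(z)$ has a basis $\varphi(\cdot,z)$ whose matrix $X(x,z)$ satisfies

$$\det X(x,z)=\det X(x)\,\exp\int_0^x\operatorname{tr}\big(C_{12}M(t,z)\big)\frac{dt}t.\tag{10}$$

On any disc in the $z$-plane this basis can be chosen holomorphic. To do so, fix a small $x_1$ and let $X(x_1,z)$ be $X(x_1)$ with its first column multiplied by the exponential in (10). Define $\psi(\cdot,z)$ by reflection, and put

$$F(z)=W\big(\psi(\cdot,z),\varphi(\cdot,z)\big).$$

This is independent of $x$. Condition (10) fixes each basis up to a matrix of determinant $1$. So $F$ is a well-defined entire function, and $F(0)=W(\psi,\varphi)$.

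**Lemma 3.** *If $F(z)\neq0$, then $L+z$ has a compact inverse. If $F$ has a zero of finite order $k_0$ at $z_0$, then $-z_0$ is an eigenvalue of $L$ of algebraic multiplicity $k_0$.*

*Proof.* If $F(z)\ne0$, the two affine spaces given by Lemma 2 at $0$ and $1$ meet in exactly one point $u$, found by matching Cauchy data at $\frac12$. Lemma 2 gives $|u|\lesssim\|f\|\,x^{\gamma_0+d}(1-x)^{\gamma_1+d}$. Also $|u'|\lesssim\|f\|$ on compact subintervals. Compactness follows from Arzelà–Ascoli and dominated convergence.

For the multiplicity, put $t=z-z_0$. Consider polynomials $u=\sum_{j<k}u_jt^j$ with coefficients in the domain of $L$ and $(\ell+z)u\equiv0\pmod{t^k}$. The map $u\mapsto u_{k-1}$ identifies them with $\ker(L+z_0)^k$.

Locally uniformly in $z$ we have $\varphi(x,z)=O(x^{\gamma+d})$ and $B\varphi(x,z)=O(x^{\gamma+m+d})$. By Cauchy's formula, the Taylor coefficients of $\varphi(\cdot,z)$ lie in $H$ near $0$ and satisfy the boundary condition there. Lemma 2 gives $u_0=\varphi(\cdot,z_0)a_0$ for a unique vector $a_0$. Subtract $\varphi(\cdot,z)a_0$ from $u$, divide by $t$, and repeat. This gives $u\equiv\varphi(\cdot,z)a(t)$ with $a(t)$ unique modulo $t^k$. The same argument applies at $1$.

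Thus $\ker(L+z_0)^k$ is isomorphic to the kernel, over $\mathbb C[t]/(t^k)$, of the Wronski matrix of $(\psi(\cdot,z),\varphi(\cdot,z))$ at $\frac12$. If this matrix has local Smith form $\operatorname{diag}(t^{k_1},\dots,t^{k_m})$, the kernel has dimension $\sum_i\min(k,k_i)$. For large $k$ this equals $k_0$. ∎

## 4. Large values of $z$

The roots of $\omega^m=(-1)^{n-1}$ are

$$\omega_i=e^{\mathrm is_i},\quad s_i=\frac{\pi(2i-n-1)}m\quad(1\le i\le n),$$

$$\omega'_j=-e^{\mathrm it_j},\quad t_j=\frac{\pi(2j-n'-1)}m\quad(1\le j\le n').$$

Every $\omega_i$ has strictly larger real part than every $\omega'_j$. Put $\kappa=\sum\omega_i=-\sum\omega'_j>0$.

Let $V(a_1,\dots,a_k)=\prod_{i<j}(a_j-a_i)$, and set

$$v=\frac1{V(\omega)}\bigwedge_{i=1}^n(1,\omega_i,\dots,\omega_i^{m-1})^T\in\Lambda^n\mathbb C^m.$$

Define $v'$ in the same way from $\omega'$. Then $v'\wedge v=D:=\prod_{i,j}(\omega_i-\omega_j')$.

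For $|z|=\rho^m$ write $ju=(\rho^{-k}u^{(k)})_{0\le k<m}$, and put

$$\Phi_z(\xi)=\frac{\rho^{\sum\alpha_i}}{S(1/\rho)}\,\big(j\varphi_1\wedge\dots\wedge j\varphi_n\big)(\xi/\rho,z).$$

Let $\Phi_*$ be this function for the model with $z=1$. Finally, let

$$\eta(\rho)=\rho^{-1}+\sum_{k\ge0}2^{-k}\varepsilon(2^k/\rho).$$

Then $\eta(\rho)\to0$ as $\rho\to\infty$. If $\varepsilon(x)=O(x^\delta)$ with $0<\delta<1$, then $\eta(\rho)=O(\rho^{-\delta})$.

**Lemma 4.** *There is a constant $\mathcal C=\mathcal C(\alpha,\beta)$ such that*

$$e^{-\kappa\xi}\Phi_*(\xi)=\mathcal Cv+O(1/\xi),\qquad e^{-\kappa\rho/2}\Phi_{\rho^m}(\rho/2)=\mathcal Cv+O(\eta(\rho)).$$

*It is continuous on the set of $(\alpha,\beta)$ satisfying* (H3) *and $\sum\alpha_i+\sum\beta_j=m(m-1)/2$. Moreover, $|\Phi_z(\rho/2)|\le e^{O(\rho)}$ uniformly for $|z|=\rho^m\to\infty$.*

*Proof.* At $x=\xi_0/\rho$ we have $ju=TY$, where the matrix $T$ depends only on $m$ and $\xi_0$. By (5) and (10), at this $x$,

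$$\Phi_z(\xi_0)=\xi_0^{\sum\alpha_i}\,\frac{S(\xi_0/\rho)}{S(1/\rho)}\,\exp\Big(\int_0^{x}\operatorname{tr}(C_{12}M)\frac{dt}t\Big)\bigwedge\left[T\begin{pmatrix}I\\K+M\end{pmatrix}\right],$$

where the last factor is the wedge product of the columns. By (5) and Lemma 1 this is uniformly bounded. For $z=\rho^m$ it equals $\Phi_*(\xi_0)+O(\varepsilon(1/\rho))$.

In the variable $\xi=\rho x$, the equation $(\ell+z)u=0$ reads $\partial_\xi ju=(\Omega+Q_\rho)ju$. Here $\Omega$ is the companion matrix of $\omega^m-(-1)^{n-1}z/|z|$, which is unitary. The nonzero entries of $Q_\rho$ are $-\rho^{k-m}p_k(\xi/\rho)$. Those of $Q_*$ are $-c_k\xi^{k-m}=O(\xi^{-2})$. Since $k\le m-2$, a dyadic decomposition gives

$$\int_{\xi_0}^{\rho/2}|Q_\rho-Q_*|\,d\xi\lesssim\eta(\rho).\tag{11}$$

In particular $\int_{\xi_0}^{\rho/2}|Q_\rho|\,d\xi$ is bounded. Let hats denote the induced derivations of $\Lambda^n\mathbb C^m$. Then $\Phi_z'=(\hat\Omega+\hat Q_\rho)\Phi_z$, and Gronwall's inequality proves the last assertion.

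Now let $z=\rho^m$. The matrix $\hat\Omega$ is normal, and its eigenvalues are the sums of $n$ distinct roots. So $\kappa$ is a simple eigenvalue with eigenvector $v$, and all other eigenvalues have smaller real part. In particular $\|e^{\xi(\hat\Omega-\kappa)}\|\le1$ for $\xi\ge0$. Duhamel's formula, Gronwall's inequality and (11) show that $\Psi=e^{-\kappa\xi}\Phi_*$ is bounded on $[\xi_0,\infty)$, and that

$$e^{-\kappa\xi}|\Phi_{\rho^m}(\xi)-\Phi_*(\xi)|\lesssim\eta(\rho)\qquad(\xi_0\le\xi\le\rho/2).$$

Furthermore $\Psi'=(\hat\Omega-\kappa)\Psi+O(\xi^{-2})$. The component of $\Psi$ along $v$ therefore converges at rate $O(1/\xi)$. The orthogonal component is $O(\xi^{-2})$, since the semigroup decays exponentially on $v^\perp$. This proves both asymptotic formulas.

For the model, $\gamma,d,\xi_0$ and all implied constants can be chosen locally uniformly in $(\alpha,\beta)$. Hence $M_*$ and $\Psi(\xi)$ are continuous in these parameters, and so is the locally uniform limit $\mathcal Cv$. ∎

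## 5. The constant

**Lemma 5.** *We have $D>0$ and $\mathcal C=(m/2\pi)^{nn'/2}D^{-1/2}G$.*

*Proof.* Put $N=n'(n'-1)/2$. We have $\sum s_i=\sum t_j=0$ and

$$\omega_i-\omega'_j=2e^{\mathrm i(s_i+t_j)/2}\cos\frac{s_i-t_j}2,\qquad\omega'_l-\omega'_j=-2\mathrm i\,e^{\mathrm i(t_j+t_l)/2}\sin\frac{t_l-t_j}2.$$

The cosines are positive, and so are the sines for $j<l$. Hence $D>0$ and $V(\omega')=(-\mathrm i)^N|V(\omega')|$. Evaluating the derivative of $\omega^m-(-1)^{n-1}$ at each $\omega'_j$ and multiplying gives $|V(\omega')|^2D=m^{n'}$. Thus

$$V(\omega')=(-\mathrm i)^Nm^{n'/2}D^{-1/2}.\tag{12}$$

Both sides of the claimed formula are continuous in $(\alpha,\beta)$. We may therefore assume that the $m$ roots of $P$ are distinct modulo $m\mathbb Z$. The model equation for $z=1$ is $P(\theta)u=(-1)^{n-1}x^mu$. For each root $\mu$ it has the solution

$$u_\mu(x)=x^\mu\,{}_0F_{m-1}\Big(\big\{1+\tfrac{\mu-\mu'}m\big\}_{\mu'\ne\mu};\,(-1)^{n-1}(x/m)^m\Big).$$

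Since $Bx^{\alpha_i}=0$, we have $Bu_{\alpha_i}=O(x^{\operatorname{Re}\alpha_i+m})$. By Lemma 2, the $u_{\alpha_i}$ span $\mathcal E_*(1)$. Comparison with (10) as $x\to0$ gives

$$\Phi_*=ju_{\alpha_1}\wedge\dots\wedge ju_{\alpha_n}/V(\alpha).$$

We use two classical facts about Meijer's function [Lu, §§5.2, 5.7]. If the $b_k$ are distinct modulo $\mathbb Z$, then

$$G^{m,0}_{0,m}(y\,|\,b)=\sum_k\Big(\prod_{l\ne k}\Gamma(b_l-b_k)\Big)y^{b_k}\,{}_0F_{m-1}\big(\{1+b_k-b_l\}_{l\ne k};(-1)^my\big).$$

Also, by a theorem of Barnes, as $y\to\infty$ in closed subsectors of $|\arg y|<m\pi$,

$$G^{m,0}_{0,m}(y\,|\,b)\sim c\,y^{\vartheta}e^{-my^{1/m}},\qquad c=\frac{(2\pi)^{(m-1)/2}}{\sqrt m},\quad m\vartheta=\sum_k b_k-\frac{m-1}2.$$

Take the $b_k$ to be the roots of $P$ divided by $m$, so that $\vartheta=0$. For $1\le k\le n'$ let $g_k(x)$ be the value of this function at $y=(e^{\mathrm it_k}x/m)^m$, where $\arg y=mt_k$. Since $|t_k|<\pi$, we obtain

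$$g_k=\sum_\mu m^{-\mu}e^{\mathrm it_k\mu}\Big(\prod_{\mu'\ne\mu}\Gamma\big(\tfrac{\mu'-\mu}m\big)\Big)u_\mu,\qquad g_k(x)\sim c\,e^{\omega'_kx}\quad(x\to\infty).$$

The asymptotic relation holds in a sector around the positive axis, so it may be differentiated. We compute in two ways the constant

$$\mathcal W=W(g_1,\dots,g_{n'},u_{\alpha_1},\dots,u_{\alpha_n})/V(\alpha).$$

Letting $x\to\infty$ and using Lemma 4 and (12), we get

$$\mathcal W=c^{n'}V(\omega')\,D\,\mathcal C=(-2\pi\mathrm i)^N(2\pi)^{nn'/2}D^{1/2}\,\mathcal C.\tag{13}$$

For the second computation, note that only the terms $u_{\beta_j}$ of $g_k$ contribute. Letting $x\to0$ gives

$$W(u_{\beta_1},\dots,u_{\beta_{n'}},u_{\alpha_1},\dots,u_{\alpha_n})=V(\beta)V(\alpha)\prod_{i,j}m\nu_{ij}.$$

Put $d_{jl}=(\beta_l-\beta_j)/m$. Vandermonde's formula gives $\det(e^{\mathrm it_k\beta_j})=\prod_{j<l}2\mathrm i\sin\pi d_{jl}$. Therefore

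$$\mathcal W=m^{-\sum\beta_j}\prod_{i,j}m\nu_{ij}\Gamma(\nu_{ij})\ \prod_{j<l}2\mathrm i\,md_{jl}\sin(\pi d_{jl})\,\Gamma(d_{jl})\Gamma(-d_{jl}).$$

By Euler's reflection formula, each factor of the last product equals $-2\pi\mathrm im$. By (2), $\sum\beta_j=N+nn'/2-\nu$. Hence $\mathcal W=(-2\pi\mathrm i)^Nm^{nn'/2}G$. Comparison with (13) proves the lemma. ∎

## 6. Proof of Theorem 1

Apply Lemmas 4 and 5 at both ends, and put $\eta=\eta_0+\eta_1$. The numbers $\kappa$ and $D$ are unchanged when $n$ and $n'$ are interchanged.

Reflection acts on $ju$ by $\operatorname{diag}((-1)^k)$. It sends the vector $v$ of the reflected problem to $(-1)^Nv'$. The function $S$ of the reflected problem is $(-1)^NS_1$, so the two signs cancel. Evaluating at $x=\frac12$ and using (2), we find

$$\begin{aligned}F(\rho^m)&=\rho^{m(m-1)/2}\,j\psi_1\wedge\dots\wedge j\psi_{n'}\wedge j\varphi_1\wedge\dots\wedge j\varphi_n\\&=\rho^{-\nu_0-\nu_1}e^{h(1/\rho)}e^{\kappa\rho}\big(\mathcal C_0\mathcal C_1D+O(\eta)\big),\end{aligned}\tag{14}$$

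where

$$\mathcal C_0\mathcal C_1D=(m/2\pi)^{nn'}G_0G_1\ne0.$$

In particular $F(z)\neq0$ for large positive $z$. The last assertion of Lemma 4, together with (5), shows that $F$ has order at most $1/m$. Lemma 3 now gives the assertions preceding (a).

Assume $\Delta\ne0$. By Hadamard's theorem, $F(z)=F(0)\prod_\lambda(1+z/\lambda)$. For $0<\operatorname{Re}s<1$,

$$\int_0^\infty z^{-s-1}\log(1+z/\lambda)\,dz=\frac{\pi\lambda^{-s}}{s\sin\pi s}.$$

For negative $\lambda$, the logarithm is understood as the limit $\arg\lambda\uparrow\pi$. The integral of the absolute value is $\lesssim|\lambda|^{-\operatorname{Re}s}$, uniformly in $\arg\lambda$. Put $\Lambda(z)=\sum_\lambda\log(1+z/\lambda)$ and $w=ms$. Fubini's theorem gives

$$\zeta_L(s)=\frac{\sin\pi s}\pi\,w\int_0^\infty\rho^{-w-1}\Lambda(\rho^m)\,d\rho,\qquad\frac1m<\operatorname{Re}s<1.$$

The function $\Lambda$ is locally integrable and is $O(z)$ at $0$. For large $z$ it is a continuous logarithm of $F(z)/F(0)$. By (14), for a suitable value of $\log\Delta$,

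$$\Lambda(\rho^m)=\mathbf 1_{\rho\ge1}\big(\kappa\rho-(\nu_0+\nu_1)\log\rho-\log\Delta\big)+\mathbf 1_{\rho\ge1/x_0}\,h(1/\rho)+r(\rho).$$

Here $r$ is locally integrable, $O(\rho^m)$ at $0$, and $O(\eta(\rho))$ at infinity. Integration gives

$$\zeta_L(s)=\frac{\sin\pi s}\pi\Big[\frac{\kappa w}{w-1}-\frac{\nu_0+\nu_1}w-\log\Delta+\mathcal A(w)+w\int_0^\infty\rho^{-w-1}r(\rho)\,d\rho\Big].\tag{15}$$

This continues $\zeta_L$ to $\operatorname{Re}s>0$. Since $r(\rho)\to0$, the last term in the bracket tends to $0$ as $w\downarrow0$. Since also $\mathcal A(w)=o(1/w)$, we obtain (a). Part (b) follows immediately.

In (c) we may assume $\delta<1$. By (5), $S_0$ and $S_1$ have nonzero limits, and $h(x)=h(0+)+O(x^\delta)$. Also $r(\rho)=O(\rho^{-\delta})$. Thus $\mathcal A$ and the integral in (15) continue holomorphically to $-\delta<\operatorname{Re}w<1$. The pole $1/w$ is cancelled by $\sin\pi s$. ∎

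## 7. Systems

Now let the $p_k$ be $r\times r$ matrices. Let $\varphi$ and $\psi$ consist of $rn$ and $rn'$ vector solutions. Read (H1), (H2), $B$ and the Wronskians blockwise.

Then $P$ and $P_+$ are monic matrix polynomials. The graph of $K_*$ is again $C$-invariant, so $\ker P_+(\theta)\subset\ker P(\theta)$. Division with remainder therefore gives $P=P_-P_+$. At each end we assume:

* the coefficients of $P_+$ and $P_-$ are simultaneously upper triangular in some basis of $\mathbb C^r$, which may depend on the end;
* $\operatorname{Re}(\alpha-\beta)>-m$ for all zeros $\alpha$ of $\det P_+$ and $\beta$ of $\det P_-$.

No commutativity is required of the matrices $p_k(x)$. The $a$-th diagonal entries of $P_\pm$ define a scalar model, with constants $\nu^{(a)}$ and $G^{(a)}$ given by (2).

**Theorem 2.** *Theorem 1 holds for such systems, with $\nu=\sum_a\nu^{(a)}$, $G=\prod_aG^{(a)}$, and $nn'$ replaced by $rnn'$ in $S_0$, $S_1$ and $\Delta$.*

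*Proof.* Lemmas 1–3 use only the block structure and the spectra of $C_\pm$. These are the zeros of $\det P_\pm$, so the proofs are unchanged.

In Lemma 4, $\Omega$ becomes $\Omega\otimes I_r$, acting on $\Lambda^{rn}\mathbb C^{rm}$. The eigenvalue of largest real part is $r\kappa$, and it is again simple. So Lemma 4 holds with $r\kappa$ in place of $\kappa$. As before, $v$ and $v'$ are normalized to have first Plücker coordinate $1$. Since $\det(Z\otimes I_r)=(\det Z)^r$, we have $v'\wedge v=D^r$.

It remains to find $\mathcal C=\lim_{x\to\infty} e^{-r\kappa x}w_*(x)$, where $w_*=W(\varphi_*(\cdot,1))$. For small $x$, (10) gives

$$w_*(x)=x^{\nu+rnn'/2}\exp\int_0^x\operatorname{tr}(C_{12}M_*)\frac{dt}t.$$

This expression is invariant under a change of basis in $\mathbb C^r$. In the triangularizing basis, all $r\times r$ blocks of $C$ and $K_*$ are upper triangular. The same is then true of all iterates in Lemma 1.

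Taking the $a$-th diagonal entry is an algebra homomorphism on upper triangular matrices. Applied blockwise, it therefore maps $M_*$ to the matrix $M_*^{(a)}$ of the $a$-th scalar model. Hence $w_*=\prod_aw_*^{(a)}$ near $0$, and on $(0,\infty)$ by analyticity. Thus $\mathcal C=\prod_a\mathcal C^{(a)}$, and

$$\mathcal C_0\mathcal C_1D^r=(m/2\pi)^{rnn'}G_0G_1.$$

Section 6 now applies, the two cancelling signs being $(-1)^{rN}$. ∎

For $m=2$ the triangularity assumption is automatic. If $x\varphi'\varphi^{-1}\to\frac12+\mathsf N$, then $P_\pm=\mu-\frac12\mp\mathsf N$. The second assumption says that the eigenvalues of $\mathsf N$ have real part greater than $-1$. For normalized solutions we obtain

$$\det{}_\zeta L=\frac{\pi^r\,W(\psi,\varphi)}{2^{\operatorname{tr}(\mathsf N_0+\mathsf N_1)}\det\Gamma(1+\mathsf N_0)\,\det\Gamma(1+\mathsf N_1)}.$$

## 8. Scope and examples

### 8.1 Principal boundary conditions

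Assume (H1), and suppose the roots of $P$ are split so that $\min\operatorname{Re}\alpha_i>\max\operatorname{Re}\beta_j$. Then solutions satisfying (H2) and (H3) with these exponents always exist.

To see this, take $K_*$ from the model and put $Z=K-K_*$. Equation (3) follows from

$$Z(x)=\int_0^x(x/t)^{C_-}\big[R_{21}+R_{22}(K_*+Z)-ZC_{12}Z\big](t)\,(t/x)^{C_+}\frac{dt}t.$$

The kernel is $O((t/x)^\delta)$ for some $\delta>0$. For small $x_0$, the right side is therefore a contraction of a small ball in the supremum norm on $(0,x_0]$. Its fixed point satisfies $|Z(x)|\lesssim\sup_{t\le x}\int_{t/2}^t|R|\,ds/s\to0$. A fundamental system of $\theta y=(C_{11}+C_{12}K)y$ then gives $\varphi$.

### 8.2 Regular endpoints

Let the $p_k$ be integrable near $0$, and impose any $n'$ independent linear conditions on the Cauchy data at $0$. The solutions of $\ell u=0$ obeying them have an echelon basis $\varphi_i\sim x^{\alpha_i}$, with distinct $\alpha_i\in\{0,\dots,m-1\}$. Then $\theta^k\varphi_i=x^{\alpha_i}(\alpha_i^k+o(1))$ for $k<m$, so (H1)–(H3) hold.

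Take $\gamma=-\frac12$. The solution of $\ell u=f$ with zero Cauchy data satisfies $|Y(x)|\lesssim x^{m-1}\int_0^x|f|$. By Hardy's inequality it satisfies our boundary condition. By Lemma 2, our condition is therefore exactly the given one.

### 8.3 Second order

For $m=2$ we have $Bu=xW(\varphi,u)/\varphi$. Formula (9) with $z=0$ reads $W(\varphi,u)(x)=-\int_0^x\varphi\,\ell u$. So our boundary condition is the usual one, $\lim_{x\to0}W(\varphi,u)=0$.

Let $q=(\nu^2-\frac14)x^{-2}+V/x$. If $\operatorname{Re}\nu>0$ and $V\in L^1$, Bôcher's theorem (see [LV, §2]) gives solutions $g\sim x^{1/2\pm\nu}$ with $xg'/g\to\frac12\pm\nu$. If $\nu=0$ and $(1+|\log x|)V\in L^1$, it gives solutions asymptotic to $x^{1/2}$ and $x^{1/2}\log x$, both with $xg'/g\to\frac12$. Hence all operators in the main theorems of [L] and [LV] satisfy our hypotheses.

### 8.4 The case left open in [LV]

Let $\nu=0$ and $(1+|\log x|)V\in L^1(0,1)$. Take any non-Friedrichs condition at $0$, so that we may scale $\varphi\sim x^{1/2}\log(1/x)$. Let $\psi$ be normalized and $L$ invertible.

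Then $h=\log\log(1/x)+o(1)$, and $\mathcal A(w)=-\log w-\gamma_E+o(1)$, where $\gamma_E$ is Euler's constant. Theorem 1(a) gives

$$\zeta_L(s)=-\frac{\nu_1}2-s\log s-s\log\big(2e^{\gamma_E}\Delta\big)+o(s).$$

So $\det_\zeta L$ does not exist. The modified determinant of [KLP1], defined from $\zeta_L(s)+s\log s$, does exist and equals $2e^{\gamma_E}\Delta$.

### 8.5 Both alternatives in Theorem 1(b) occur

Let $\nu>0$, $t=1+\log(1/x)$, $\varphi=x^{1/2+\nu}e^{k(t)}$ and $q=\varphi''/\varphi$. Then

$$x^2q=(\nu-k'(t))^2-\tfrac14+k''(t).$$

The hypotheses hold if $k',k''\to0$ as $t\to\infty$. Impose the Dirichlet condition at $1$.

* For $k=a\log t$ with $a\ne0$, we have $\mathcal A(w)=-a\log w+O(1)$. The determinant does not exist.
* For $k=\sin\sqrt t$, no normalized solution exists, so (1) has no meaning. But $\int_1^Tk\,dt=O(\sqrt T)$, so $\mathcal A(0+)=0$. The determinant exists and equals $\sqrt{2\pi}\,e^{\sin1}/(2^\nu\Gamma(1+\nu))$.

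### 8.6 A fourth-order operator

Let $\ell=\partial_x^4+cx^{-4}$ in $L^2(0,1)$, with $c\in\mathbb C$, $n=2$ and $u(1)=u'(1)=0$. The indicial roots at $0$ are $\frac32\pm a$ and $\frac32\pm b$, where

$$a^2,\ b^2=\tfrac54\pm\sqrt{1-c},\qquad\operatorname{Re}a,\ \operatorname{Re}b\ge0.$$

Let $\varphi$ span $\ker(\theta-\frac32-a)(\theta-\frac32-b)$, with $W(\varphi)=x^{2+a+b}$. Take $\psi_1\sim(x-1)^2$ and $\psi_2\sim(x-1)^3$. Then $W(\psi,\varphi)=12$ and $G_1=3\sqrt2\,\pi^2/4$, so

$$\det{}_\zeta L=\frac{\pi^2}{\sqrt2\;4^{a+b}\,\Gamma(1+\frac a2)\,\Gamma(1+\frac b2)\,\Gamma(1+\frac{a+b}4)^2}.$$

This includes the critical Rellich coupling $c=-\frac9{16}$ and the double roots at $c=1$.

For $c=0$ the formula gives $\frac23$, which can be checked directly. The clamped beam has $\prod_\lambda(1-k^4/\lambda)=6(1-\cos k\cosh k)/k^4$. For $k^4=-\rho^4$ this is asymptotic to $\frac32\rho^{-4}e^{\sqrt2\rho}$, and the determinant is the reciprocal of the constant $\frac32$.
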